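\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide,natbib}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\numberwithin{equation}{section}

\begin{document}
\title{Score estimation: a curse of vanishing densities?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of the score $\nabla\log f$ of a density on $\R^d$, and of the scores of its Gaussian smoothings, which diffusion models have to learn. At small noise levels, the available minimax results require $f$ to be bounded from below on its support, or impose conditions on the score itself. We assume only that $f$ is $\al$-H\"older with exponential or polynomial tails. We determine when consistent estimation is possible at small noise, and in that case we find the minimax rate, up to a logarithmic factor, in every dimension and at every noise level in $[0,1]$. For light tails and no noise, the rate is $n^{-\min\{(\al-2)/(\al+d),\,\al/(3\al+2d-2)\}}$ when $\al>2$. Thus no degree of smoothness gives a rate faster than $n^{-1/3}$. This saturation is caused by hypersurfaces along which the density nearly vanishes. Our estimator applies data-driven Bernstein thresholds to sets defined by polynomial inequalities. It needs no information on the support, the tails or the zeros of $f$.
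\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent with unknown density $f$ on $\R^d$. For a noise level $\si\in[0,1]$, let $\varphi_\si$ be the $\mathcal N(0,\si^2I_d)$ density and let $g=f*\varphi_\si$, with $g=f$ if $\si=0$. We want to estimate the score $s=\nabla g/g$ (set to $0$ where $g=0$) under the risk
\begin{equation}\label{risk}
\cR_\si(\hat s,f)=\E\int_{\R^d}|\hat s-s|^2\,g .
\end{equation}
Our purpose is to find the best possible rate when $f$ is smooth but is allowed to vanish, and when its support is unknown and possibly unbounded.

The loss in (\ref{risk}) is the objective of score matching \citep{hyv}. It also controls the error of diffusion samplers \citep{song,chen}. The statistical difficulty is the division by $g$, and earlier work handles it in one of three ways.

The first is to assume that $f$ is bounded from below on a compact support. In this setting \citet{oko} showed that diffusion models are nearly minimax over Besov classes, and \citet{dou} found the sharp minimax rate for the score itself at all noise levels. For a univariate $\al$-H\"older density with $\al\geq1$, their rate at small noise is $n^{-2(\al-1)/(2\al+1)}$, which approaches $n^{-1}$ as $\al$ grows. The lower bound on $f$ excludes tails, and it excludes modes separated by nearly empty regions.

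The second is to put the assumptions on the score. \citet{wwy} obtained the rate $n^{-2/(d+4)}$, up to logarithms, for sub-Gaussian laws with a Lipschitz score, and \citet{lewis} studied univariate log-concave densities. Neither setting contains a density that behaves like $x^2$ near a point.

The third is to rely on the noise. \citet{zhang} bounded (\ref{risk}) by $n^{-1}\si^{-d-2}$, up to logarithms, for all sub-Gaussian laws, and \citet{yu} treated polynomial tails. These bounds need no positivity, but they do not improve with the smoothness of $f$ and they blow up as $\si\to0$.

To our knowledge, the minimax rate at small noise for a smooth density with no lower bound has remained open, even for $d=1$ and $\si=0$. Low densities are known to change the rates for other problems: see \citet{pr} for pointwise estimation, \citet{han} for the entropy and \citet{nwb} for Wasserstein distances. The corresponding upper bounds in these three papers concern smoothness at most $2$. Beyond that value, a nonnegative function need not be flat where it is small \citep{rsh}. For the score, as we shall see, $\al>2$ is precisely the range that matters.

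Our main tool comes from another problem. To estimate a density on the real line with no assumption on its support or its sup-norm, \citet{rrt} analyse the sample with piecewise constant functions. They compare every empirical coefficient, the coarsest included, with a Bernstein-type threshold in which the variance is estimated. Regions holding fewer than about $\log n$ points are then discarded automatically. We apply thresholds of this kind to a different family of piecewise constant functions: the indicators of the sets cut out of a cube by two polynomial inequalities. Such a set can follow a thin curved layer on which $g$ is nearly zero, and its threshold is small because it contains few observations. This is what yields the optimal rate.

Section \ref{method} describes the estimator and bounds its risk for each smooth density, with no tail assumption. Section \ref{minimax} gives the minimax rates. They display a curse of support, as in \citet{rrt}, and a second phenomenon, due to near-zeros of $f$, which makes the rate saturate. Section \ref{diffusion} draws a consequence for diffusion models. Appendix A collects the facts on nonnegative smooth functions that we need, and Appendix B contains the proofs.

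\section{Our method}\label{method}

Let $\al>0$, $L\geq1$ and $m=\lceil\al\rceil-1$. We denote by $\cH(\al,L)$ the set of densities on $\R^d$ whose partial derivatives of order at most $m$ are bounded by $L$, those of order $m$ being $(\al-m)$-H\"older with constant $L$. If $f\in\cH(\al,L)$, then $g\in\cH(\al,L)$. We set
$$r_n=n^{-1/(\al+d)},$$
and we write $[v]_T$ for the projection of $v\in\R^d$ on the Euclidean ball of radius $T$.

When $\si>r_n$, smoothness is of no help. We then use the kernel rule of the papers cited above, in the form
\begin{equation}\label{kernel}
\tilde s=\left[\frac{\nabla\hat g}{\hat g}\right]_{(\log n)/\si},\qquad \hat g(x)=\frac1n\sum_{i=1}^n\varphi_\si(x-X_i).
\end{equation}
In the rest of this section, $\si\leq r_n$ and $\al>2$. The exponent
$$a=\frac{\al(\al+d)}{3\al+2d-2}$$
then satisfies $1<a<\al/2$. A number is called dyadic if it belongs to $\{1,1/2,1/4,\dots\}$, and a dyadic cube is a set $\prod_i[k_ir,(k_i+1)r)$ with $r$ dyadic and $k\in\Z^d$. The Lebesgue measure of a set $A$ is written $|A|$. For a dyadic cube $Q$, let $\cA_Q$ be the family of sets
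$$\{x\in Q:\ q_1(x)>0,\ q_2(x)>0\},$$
where $q_1$ and $q_2$ are polynomials of degree at most $m$. The constants $C_0$, $M$ and $\gamma$ below depend only on $\al$, $d$ and $L$. They are specified in (\ref{taylor}), Lemma \ref{type} and Section \ref{proof1}.

\begin{itemize}
\item[{\bf Step 0}] Draw independent standard Gaussian vectors $Z_i$ and let $P_n$ be the empirical measure of the points $X_i+\si Z_i$, whose law $P$ has density $g$. Define the thresholds
\begin{equation}\label{threshold}
\eta_A=2\sqrt{\e P_n(A)}+\e,\qquad \e=\gamma\,\frac{\log n}{n}.
\end{equation}
Let $r_0$ be the smallest dyadic number such that $r_0^{\al+d}\geq(\log n)^3/n$. For $r\in[r_0,1]$, put
\begin{equation}\label{scales}
\ell_r=r\Big(\frac{r_0}{r}\Big)^{a},\qquad h_r=r\Big(\frac{r_0}{r}\Big)^{2a/\al},\qquad \bar r=\min(r,r_\si),
\end{equation}
where $r_\si$ is the largest $r\in[r_0,1]$ such that $\ell_r\geq\si$.

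\item[{\bf Step 1}] Call a dyadic cube $R$ of side $r\geq r_0$ heavy if $P_n(R)\geq4Mr^{\al+d}$. Keep the maximal heavy cubes, and set $\tilde s=0$ outside their union.

\item[{\bf Step 2}] On a kept cube of side $r$, let $h$ be the largest dyadic number not exceeding $h_{\bar r}$, and put $\rho=h^\al$ and $\ell=\ell_{\bar r}$. Cut the cube into dyadic cubes $Q$ of side $h$. On each $Q$, choose a polynomial $\hat\pi_Q$ of degree at most $m$ such that
\begin{equation}\label{fit}
\Big|P_n(A)-\int_A\hat\pi_Q\Big|\leq\eta_A+2C_0\rho|A|\qquad\mbox{for all }A\in\cA_Q.
\end{equation}
To be definite, take the first solution in a fixed enumeration of the polynomials with rational coefficients, and take $0$ if there is none.

\item[{\bf Step 3}] On $Q$, set
$$\tilde s=\left[\frac{\nabla\hat\pi_Q}{\hat\pi_Q+25C_0\rho}\right]_T,\qquad T=\frac{\log n}{\ell},$$
with $\tilde s=0$ where the denominator is not positive.
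\end{itemize}

The rule is randomized when $\si>0$. By convexity of the loss, averaging over the $Z_i$ gives a non-randomized rule whose risk is no larger.

The form of (\ref{threshold}), with an estimated variance and a deterministic second term, is that of \citet{rrt}, and Step 1 plays the role of their keep-or-kill rule. Using such thresholds as constraints is the principle of the Dantzig estimator of \citet{bertin}. Test sets that compare candidate densities go back to \citet{yat}. Keeping the denominator of a score away from zero is standard in empirical Bayes estimation \citep{jz}. The cubes of Step 1 are an empirical version of the decomposition used for nonnegative functions by \citet{fp}.

\subsection{A risk bound for each density}

For dyadic $r$, let $V(r)$ be the total volume of the dyadic cubes $R$ of side $r$ such that $P(R)\geq r^{\al+d}$. Roughly, this is the volume of the region where $g$ exceeds $r^\al$. Define
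$$e(r)=r^{\al-2}\quad\mbox{if }r<r_0,\qquad e(r)=\bar r^{\,\al-2}\Big(\frac{r_0}{\bar r}\Big)^a+r_0^{\al-2}\quad\mbox{if }r\geq r_0.$$

\begin{Th}\label{th1}
Let $\al>2$ and $L\geq1$. There are $C$ and $n_0$, depending only on $\al$, $d$ and $L$, such that for all $n\geq n_0$, $f\in\cH(\al,L)$ and $\si\in[0,r_n]$,
$$\cR_\si(\tilde s,f)\leq C(\log n)^3\sum_{r\ \mathrm{dyadic}}e(r)V(r)+\frac Cn .$$
\end{Th}

The density enters the right-hand side only through the volumes $V(r)$. Nothing is assumed on its support, its tails or the shape of its zero set. The terms with $r<r_0$ bound the Fisher information of the discarded region, and the others bound the estimation error on the kept cubes.

\subsection{Calibration of the windows}

The scales (\ref{scales}) satisfy
\begin{equation}\label{balance}
h_r^\al=r^{\al-2}\ell_r^2,\qquad h_r^{\al+d-1}\ell_r=r_0^{\al+d},\qquad \ell_r\leq r_0\leq h_r\leq r .
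\end{equation}
Here is the heuristic behind them. On a cube of side $r$ where $g$ is of order $r^\al$, the density may behave like $r^{\al-2}y^2$, where $y$ is the distance to a hypersurface. Adding a floor of height $\rho$ changes the score substantially in a layer of thickness $\ell$, where $r^{\al-2}\ell^2=\rho$. Smoothness allows this to be done independently on patches of width $h=\rho^{1/\al}$. The floor can be detected only if the layer above one patch contains observations, that is, if $\rho\ell h^{d-1}\gtrsim1/n$. These are the two equalities in (\ref{balance}).

The layer is much thinner than the patch, and it may be curved, which is why we need the sets $\cA_Q$. Finally, Gaussian noise fills in the layers thinner than $\si$, which explains $r_\si$. Theorem \ref{th3} below shows that this calibration is optimal up to logarithms.

\section{The curse of vanishing densities from a minimax point of view}\label{minimax}

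We describe the tails by an index $\theta\in[0,1)$. Put $\tau_0(u)=e^{-u}$ and $\tau_\theta(u)=u^{-d(1-\theta)/\theta}$ for $\theta>0$, and let
$$\cF(\al,\theta,L)=\Big\{f\in\cH(\al,L):\ \int_{|x|>u}f\leq L\tau_\theta(u)\mbox{ for all }u\geq1\Big\}.$$
A bounded moment of order $\kappa$ corresponds to $\theta=d/(d+\kappa)$. Compactly supported and sub-Gaussian laws correspond to $\theta=0$. Set
$$\beta=\al(1-\theta)-2 .$$
If $\beta>0$, then $\al>2$, and we put $\nu=(\beta-a)_+/(a-1)$. The rate is
\begin{equation}\label{rate}
\psi_n(\si)=\begin{cases}
\si^{-2}(n\si^d)^{-(1-\theta)}&\mbox{if }r_n<\si\leq1,\\[4pt]
r_n^{\beta}\left(\dfrac{r_n}{\max(\si,r_n^a)}\right)^{\nu}&\mbox{if }0\leq\si\leq r_n\mbox{ and }\beta>0 .
\end{cases}
\end{equation}
In the next two theorems, the constants and the range of $n$ depend only on $\al$, $\theta$, $d$ and $L$.

\begin{Th}\label{th2}
Let $\al>0$, $\theta\in[0,1)$ and $L\geq1$. For $n$ large enough,
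$$\sup_{f\in\cF(\al,\theta,L)}\cR_\si(\tilde s,f)\leq C(\log n)^C\,\psi_n(\si)$$
for all $\si\in(r_n,1]$ and, if $\beta>0$, for all $\si\in[0,1]$.
\end{Th}

The estimator does not use $\theta$, so it adapts to the tails. The first line of (\ref{rate}) is the kind of bound obtained by \citet{zhang} and \citet{yu}, and we include it to cover all noise levels. The second line is new. The next result shows that the whole rate is optimal and that the condition $\beta>0$ is necessary.

\begin{Th}\label{th3}
Let $\al>0$ and $\theta\in[0,1)$, and let $L$ exceed a constant depending only on $\al$ and $d$. There is $c>0$ such that, for $n$ large enough,
$$\inf_{\hat s}\sup_{f\in\cF(\al,\theta,L)}\cR_\si(\hat s,f)\geq c\,\psi_n(\si)$$
for all $\si\in(r_n,1]$ and, if $\beta>0$, for all $\si\in[0,1]$. If $\beta\leq0$, the left-hand side is at least $c$ for all $\si\in[0,r_n]$. The infimum is over all estimators, randomized or not.
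\end{Th}

The densities used in the proof are infinitely differentiable. For $\theta=0$ and $\si\leq(\log n)^{-1/2}$, they are supported in a fixed ball, so a compact support does not improve the rate. Table \ref{table} summarizes the two theorems.

\begin{table}[htb]
\begin{center}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c||c|c|}
\hline
&$0<\beta\leq a$&$\beta>a$\\
\hline\hline
$r_n\leq\si\leq1$&$\si^{-2}(n\si^d)^{-(1-\theta)}$&$\si^{-2}(n\si^d)^{-(1-\theta)}$\\
\hline
$r_n^a\leq\si\leq r_n$&$n^{-\beta/(\al+d)}$&$n^{-\beta/(\al+d)}(r_n/\si)^{\nu}$\\
\hline
$0\leq\si\leq r_n^a$&$n^{-\beta/(\al+d)}$&$n^{-\al/(3\al+2d-2)}$\\
\hline
\end{tabular}
\caption{Minimax rates for (\ref{risk}) on $\cF(\al,\theta,L)$, up to a logarithmic factor.}\label{table}
\end{center}
\end{table}

Two mechanisms compete. When $\beta\leq a$, the hardest densities have wide regions of height $r_n^\al$, in which a cube of side $r_n$ receives about one observation. Heavier tails make more room for these regions and slow the rate. This is a curse of support, and it rules out uniform consistency when $\al(1-\theta)\leq2$.

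When $\beta>a$, the hardest densities nearly vanish along hypersurfaces. At the smallest noise levels the tails then have no influence, and the exponent $\al/(3\al+2d-2)$ never exceeds $1/3$. For $\theta=0$, the elbow $\beta=a$ is the positive root of $2\al^2+(d-8)\al-4(d-1)$, which lies in $[7/2,4)$. On the real line, the rate for $\nabla\log f$ is therefore $n^{-1/3}$ for all $\al\geq7/2$, in contrast with the rate $n^{-2(\al-1)/(2\al+1)}$ for densities bounded from below.

Our upper and lower bounds differ by a power of $\log n$, and we do not know the exact logarithmic factor. We also note that $\tilde s$ uses $\al$ and $L$, and that we have not studied its computational cost.

\section{The curse of vanishing densities for diffusion models}\label{diffusion}

A diffusion sampler uses an estimate $\hat s_t$ of the score at every time $t=\si^2$. By Girsanov's theorem, its Kullback--Leibler error is controlled by the time integral of the loss (see \citet{chen}). Our results give the minimax order of this integral over $[0,1]$, with no early stopping.

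\begin{Cor}\label{cor}
Let $\beta>0$ and let $L$ be as in Theorem \ref{th3}. For $n$ large enough,
$$c\,n^{-\frac{\al(1-\theta)}{\al+d}}\leq\inf_{(\hat s_t)}\ \sup_{f\in\cF(\al,\theta,L)}\int_0^1\cR_{\sqrt t}(\hat s_t,f)\,dt\leq C(\log n)^C\,n^{-\frac{\al(1-\theta)}{\al+d}}.$$
\end{Cor}

For $d=1$ and light tails, this is $n^{-\al/(\al+1)}$, whereas the rates of \citet{dou} integrate to $n^{-2\al/(2\al+1)}$. Their route from optimal score estimation to optimal sampling in total variation therefore cannot be followed for the whole H\"older class: Pinsker's inequality applied to this integral gives at best $n^{-\al/(2\al+2d)}$. This limits that method of proof. It does not say that diffusion samplers are suboptimal.

\appendix
\section{Analytical tools}

In both appendices, $C$ and $c$ are positive constants that may change from line to line. They depend on $\al$, $d$, $L$ and, when it is present, $\theta$, but never on $n$, $\si$ or $f$. The same convention applies to $\asymp$ and to the words ``$n$ large''. In this appendix $\al>2$, so $m\geq2$, and $g\in\cH(\al,L)$.

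Let $B$ be a cube of side $b$ and let $3B$ be the concentric cube of side $3b$. If $\pi_B$ is the Taylor polynomial of degree $m$ of $g$ at the centre of $B$, there is $C_0\geq1$ such that
\begin{equation}\label{taylor}
|D^k(g-\pi_B)|\leq C_0b^{\al-k}\quad\mbox{on }3B,\qquad k=0,1,2.
\end{equation}
By scaling and equivalence of norms, every polynomial $q$ of degree at most $m$ satisfies
\begin{equation}\label{poly}
\sup_{3B}|q|\leq\frac{C}{|B|}\int_B|q|,\qquad\sup_B|\nabla q|\leq\frac Cb\sup_B|q| .
\end{equation}
The second inequality implies
\begin{equation}\label{bulk}
\big|\{x\in B:\ |q(x)|\geq\tfrac12\textstyle\sup_B|q|\}\big|\geq c|B| .
\end{equation}

The first lemma is a local form of the inequality of \citet{glaeser}.

\begin{Lemma}\label{glaeser}
Let $R$ be a cube of side $r$ with $\int_Rg\leq M'r^{\al+d}$. Then $|\nabla g|^2\leq Cr^{\al-2}g$ on $R$, where $C$ also depends on $M'$.
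\end{Lemma}

\begin{proof}
Since $g\geq0$, (\ref{taylor}) gives $\int_R|\pi_R|\leq(M'+C_0)r^{\al+d}$. By (\ref{poly}) and (\ref{taylor}), there is $C'$ such that $g\leq C'r^\al$ and $|D^2g|\leq C'r^{\al-2}$ on $3R$. Let $x\in R$ with $\nabla g(x)\neq0$, so that $g(x)>0$. Put $t=(g(x)/(C'r^{\al-2}))^{1/2}\leq r$. Moving from $x$ by a distance $t$ against the gradient gives $0\leq g(x)-t|\nabla g(x)|+g(x)/2$, which is the claim.
\end{proof}

The second lemma says that, on a cube with enough mass, the level sets of $g$ have bounded area and its sublevel sets are thin.

\begin{Lemma}\label{type}
There is $M\geq1$ such that the following holds for every cube $R$ of side $r$ with $\int_Rg\geq Mr^{\al+d}$. For every nonincreasing $\Phi:(0,\infty)\to[0,\infty)$,
\begin{equation}\label{area}
\int_{R\cap\{g>0\}}|\nabla g|\,\Phi(g)\leq Cr^{d-1}\int_0^{\sup_Rg}\Phi(t)\,dt ,
\end{equation}
and for every $h\in(0,r]$,
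\begin{equation}\label{thin}
\int_R\frac{h^\al}{g+h^\al}\leq Cr^{d-1}h .
\end{equation}
\end{Lemma}

\begin{proof}
Let $x_0$ be the centre of $R$ and let $G(y)=r^{-\al}g(x_0+ry)$ on $R_1=[-1/2,1/2]^d$. The derivatives of order $m$ of $G$ are still H\"older with constant $L$. By a change of variables, it suffices to prove both inequalities for $G$ with $r=1$.

For $0\leq k\leq m$, let $a_k$ be the maximum of $|\partial_v^kG(0)|$ over unit vectors $v$. By Taylor's formula, $M\leq\sup_{R_1}G\leq C(L+\sum_ka_k)$. Fix a large $K\geq4$, and then take $M$ so large that $a_k\geq K^{m+1-k}L$ for some $k$. Choose the largest such $k$. Then $a_k\geq4$, and $L$ and all the $a_j$ with $j>k$ are at most $a_k/K$. If $K$ is large enough, Taylor's formula gives
\begin{equation}\label{stable}
|\partial_v^kG(y)-\partial_v^kG(0)|\leq a_k/4\qquad\mbox{for }y\in R_1,\ |v|=1,
\end{equation}
and also $|\nabla G|\leq a_0$ on $R_1$ when $k=0$. We now prove (\ref{area}) together with
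\begin{equation}\label{sublevel}
|\{y\in R_1:\ G(y)\leq\lambda\}|\leq C\lambda^{1/m}\qquad\mbox{for all }\lambda>0 .
\end{equation}
Only $\lambda\leq1$ needs proof.

If $k=0$, then $G\geq3a_0/4\geq3$, so (\ref{sublevel}) is trivial. The left-hand side of (\ref{area}) is at most $a_0\Phi(3a_0/4)\leq\frac43\int_0^{3a_0/4}\Phi$.

If $k\geq1$, the form $v\mapsto\partial_v^kG(0)$ is $Ca_k$-Lipschitz on the unit ball. Its absolute value is thus at least $a_k/2$ on a spherical cap of radius $c$. This cap contains vectors $v_1,\dots,v_d$ such that $|z|\leq C\sum_i|\langle z,v_i\rangle|$ for all $z\in\R^d$. By (\ref{stable}), $|\partial_{v_i}^kG|\geq1$ on $R_1$.

Consider a chord of $R_1$ parallel to $v_i$. By Rolle's theorem, $G$ takes each value at most $k$ times on it. The integral of $|\partial_{v_i}G|\Phi(G)$ along the chord is therefore at most $k\int_0^{\sup G}\Phi$. Integrating over the chords and summing over $i$ gives (\ref{area}). Next, if $\{G\leq\lambda\}$ has length $b>0$ on the chord, it contains $k+1$ points at mutual distances at least $b/(k+1)$. The divided difference of $G$ at these points has absolute value at least $1/k!$ and at most $C\lambda b^{-k}$. Hence $b\leq C\lambda^{1/k}\leq C\lambda^{1/m}$, and (\ref{sublevel}) follows by Fubini's theorem.

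Finally, since $2\leq m<\al$ and $h\leq1$,
$$\int_{R_1}\frac{h^\al}{G+h^\al}\leq\int_0^1|\{y\in R_1:G(y)\leq h^\al/t\}|\,dt\leq Ch^{\al/m}\leq Ch .\qedhere$$
\end{proof}

Smoothing gives another bound on the gradient. Let $\si>0$ and let $Z$ be standard Gaussian. Then $\nabla g(x)=-\si^{-1}\E[Zf(x-\si Z)]$. Splitting according to whether $|Z|\leq C\sqrt{\log n}$, and using $f\leq L$, we get
\begin{equation}\label{gauss}
|\nabla g|\leq\frac{C\sqrt{\log n}}{\si}\,(g+n^{-2}).
\end{equation}

\section{Proofs}

\subsection{Proof of Theorem \ref{th1}}\label{proof1}

Let $\cA$ be the union of the families $\cA_Q$ over all dyadic cubes of $\R^d$. Each of its members is an intersection of $2d$ half-spaces and two positivity sets of polynomials of degree at most $m$. So $\cA$ has a finite Vapnik--Chervonenkis dimension $d_0$, depending only on $d$ and $m$. Each member is also a pointwise limit of members defined by rational coefficients, so measurability causes no difficulty.

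We use the relative deviation inequalities of Vapnik and Chervonenkis (see Theorem 5.1 of \citet{bbl}). They state that, with probability at least $1-2\delta$, for all $A\in\cA$,
$$|P_n(A)-P(A)|\leq2\sqrt{\max(P_n(A),P(A))\,\frac{d_0\log(2n+1)+\log(4/\delta)}{n}} .$$
Take $\delta=n^{-2}$ and $\gamma=8d_0+16$. On an event $\Omega$ of probability at least $1-2n^{-2}$, we then have, for all $A\in\cA$,
\begin{equation}\label{omega}
\big|\sqrt{P_n(A)}-\sqrt{P(A)}\big|\leq\sqrt\e,\qquad |P_n(A)-P(A)|\leq\eta_A\leq2\sqrt{\e P(A)}+3\e .
\end{equation}
For $n$ large, $\e\leq r_0^{\al+d}$. On $\Omega$, a dyadic cube $R$ of side $r\geq r_0$ therefore satisfies $P(R)\geq Mr^{\al+d}$ if it is heavy, and $P(R)\leq9Mr^{\al+d}$ otherwise. Cubes of side $1$ are never heavy, so a kept cube has a parent that is not heavy. Lemmas \ref{glaeser} and \ref{type} thus both apply to every kept cube. The main step is the following.

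\begin{Lemma}\label{local}
For $n$ large, on $\Omega$, every kept cube $R$ of side $r$ satisfies
$$\int_R|\tilde s-s|^2g\leq C(\log n)^3e(r)|R| .$$
\end{Lemma}

\begin{proof}
Let $h$, $\rho$, $\ell$ and $T$ be as in Steps 2 and 3. By (\ref{balance}),
\begin{equation}\label{param}
\rho\asymp\bar r^{\,\al-2}\ell^2,\qquad\rho\ell h^{d-1}\asymp r_0^{\al+d},\qquad\ell\leq r_0\leq h\leq r,\qquad\rho\geq1/n .
\end{equation}
Moreover, $\ell=\si$ if $r>r_\si$. Define on $R$
$$\Lambda=\frac{|\nabla g|+\rho/h}{g+\rho}.$$
We have
\begin{equation}\label{Lambda}
\sup_R\Lambda\leq\frac{C\sqrt{\log n}}{\ell},\qquad\int_R\Lambda\leq Cr^{d-1}\log n .
\end{equation}
The first bound follows from Lemma \ref{glaeser} and (\ref{param}) if $r\leq r_\si$, and from (\ref{gauss}) if $r>r_\si$. The second follows from (\ref{area}) with $\Phi(t)=1/(t+\rho)$ and from (\ref{thin}).

On each cube $Q$ of Step 2, introduce the polynomials
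$$W=\pi_Q+25C_0\rho,\qquad D=\hat\pi_Q-\pi_Q .$$
By (\ref{taylor}) and (\ref{Lambda}), for $n$ large,
\begin{equation}\label{W}
g+24C_0\rho\leq W\leq g+26C_0\rho,\qquad\frac{|\nabla W|}{W}\leq C\Lambda\leq T .
\end{equation}
Since $g\leq W$,
\begin{equation}\label{split}
\int_Q|\tilde s-s|^2g\leq2\int_Q\Big|\frac{\nabla W}{W}-s\Big|^2g+2E_Q,\qquad E_Q=\int_Q\Big|\tilde s-\frac{\nabla W}{W}\Big|^2W .
\end{equation}

\medskip\noindent\emph{The cost of the floor.} By (\ref{taylor}) and (\ref{W}), where $g>0$,
$$\Big|\frac{\nabla W}{W}-s\Big|^2g\leq C\,\frac\rho h\,\Lambda+C\,\frac{|\nabla g|^2\rho^2}{g(g+\rho)^2}.$$
The first term integrates over $R$ to at most $Cr^{d-1}(\rho/\ell)\log n$. Let $I$ be the integral over $R$ of the last fraction.

If $r\leq r_\si$, use Lemma \ref{glaeser} for one factor $|\nabla g|$, and then (\ref{area}) with $\Phi(t)=\rho^2t^{-1/2}(t+\rho)^{-2}$. This gives $I\leq Cr^{d-1}(r^{\al-2}\rho)^{1/2}\leq Cr^{d-1}\rho/\ell$.

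If $r>r_\si$, we split $R$ in two. On $\{g\geq n^{-2}\}$, (\ref{gauss}) gives $|\nabla g|/g\leq C\sqrt{\log n}/\ell$, and we apply (\ref{area}) with $\Phi(t)=\rho^2(t+\rho)^{-2}$. On $\{g<n^{-2}\}$, we use Lemma \ref{glaeser} and (\ref{area}) with $\Phi(t)=t^{-1/2}\mathbf 1_{t<n^{-2}}$. This gives $I\leq Cr^{d-1}(\rho\sqrt{\log n}/\ell+1/n)$. In both cases,
\begin{equation}\label{floor}
\sum_{Q\subset R}\int_Q\Big|\frac{\nabla W}{W}-s\Big|^2g\leq Cr^{d-1}\,\frac\rho\ell\,\log n .
\end{equation}

\medskip\noindent\emph{What the thresholds give.} On $\Omega$, the polynomial $\pi_Q$ satisfies (\ref{fit}) with $C_0$ in place of $2C_0$. So (\ref{fit}) has a solution with rational coefficients, and
$$\Big|\int_AD\Big|\leq2\eta_A+3C_0\rho|A|\qquad\mbox{for all }A\in\cA_Q .$$
Write $w(A)=\int_AW\geq P(A)$. For $t\in(0,1]$ and either choice of sign, the set
$$A=\{x\in Q:\ \pm D>6C_0\rho,\ \pm D>tW\}$$
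belongs to $\cA_Q$. For this set, $3C_0\rho|A|\leq\frac12\int_A|D|$, so (\ref{omega}) gives
$$t\,w(A)\leq\int_A|D|\leq4\eta_A\leq8\sqrt{\e w(A)}+12\e .$$
Hence $w(A)\leq256\e/t^2$. Let $S=\{x\in Q:|D|>6C_0\rho\}$. Cutting the following integral at $t=\sqrt\e$, and using $w(Q)\leq C$, we obtain
\begin{equation}\label{noise}
\int_S\min\Big(W,\frac{D^2}{W}\Big)=\int_0^12t\,w\big(S\cap\{|D|>tW\}\big)\,dt\leq C\e\log n\leq\frac{Cr_0^{\al+d}}{\log n}.
\end{equation}

\medskip\noindent\emph{From $D$ to the score.} Consider the maximal dyadic cubes $B\subset Q$ such that $\sup_BW\leq2\inf_BW$. They form a finite partition of $Q$, because $W$ is uniformly continuous and bounded away from $0$ on $Q$. For such a cube $B$, of side $b$, put $W_B=\inf_BW$ and $\Delta_B=\sup_B|D|$. Let $E_B$ be the part of the integral $E_Q$ that comes from $B$.

If $\Delta_B\leq W_B/2$, then (\ref{poly}) gives, on $B$,
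$$\Big|\frac{\nabla(W+D)}{W+D}-\frac{\nabla W}{W}\Big|=\frac{|\nabla D-D\,\nabla W/W|}{W+D}\leq\frac{C\Delta_B}{bW_B}.$$
Since $|\nabla W|/W\leq T$, the projection in Step 3 does not increase this distance. Also, $|\tilde s-\nabla W/W|\leq2T$ in all cases. Therefore
\begin{equation}\label{cases}
E_B\leq\begin{cases}Cb^{-2}|B|\,\Delta_B^2/W_B&\mbox{if }\Delta_B\leq W_B/2,\\ CT^2|B|\,W_B&\mbox{otherwise.}\end{cases}
\end{equation}
If $\Delta_B\leq12C_0\rho$, the first case holds by (\ref{W}), and
\begin{equation}\label{small}
E_B\leq Cb^{-2}|B|\,\rho^2/W_B .
\end{equation}
If $\Delta_B>12C_0\rho$, the set where $|D|\geq\Delta_B/2$ is contained in $S$, so (\ref{bulk}) gives
\begin{equation}\label{large}
|B|\min\Big(W_B,\frac{\Delta_B^2}{W_B}\Big)\leq C\int_{B\cap S}\min\Big(W,\frac{D^2}{W}\Big).
\end{equation}

Suppose first that the partition consists of $Q$ alone. The second case of (\ref{cases}) would imply $h^{\al+d}\leq Cr_0^{\al+d}/\log n$, by (\ref{large}) and (\ref{noise}). This is impossible for $n$ large, since $h\geq r_0$. So (\ref{noise})--(\ref{large}) give
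\begin{equation}\label{flat}
E_Q\leq C\,\frac\rho h\int_Q\Lambda+C\,\frac{r_0^{\al+d}}{h^2}.
\end{equation}

Otherwise, each $B$ has a parent $B'\subset Q$ on which $\sup W>2\inf W$. Since $|\nabla\log W|\leq T$, this forces $b^{-1}\leq CT$. It also forces $\sup_{B'}|\nabla W|\geq cb^{-1}\sup_{B'}W$. Applying the first inequality of (\ref{poly}) to the partial derivatives of $W$, we deduce
$$b^{d-1}\leq C\int_B\frac{|\nabla W|}{W}\leq C\int_B\Lambda .$$
The same argument applied to $Q$ itself gives $h^{d-1}\leq C\int_Q\Lambda$. The right-hand side of (\ref{small}) is thus at most $CT\rho\int_B\Lambda$. By (\ref{cases}), (\ref{large}) and (\ref{noise}), the cubes with $\Delta_B>12C_0\rho$ contribute at most $CT^2r_0^{\al+d}$ in total. By (\ref{param}), $r_0^{\al+d}\leq C\rho\ell\int_Q\Lambda$. Hence
\begin{equation}\label{steep}
E_Q\leq C(T+T^2\ell)\rho\int_Q\Lambda\leq C(\log n)^2\,\frac\rho\ell\int_Q\Lambda .
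\end{equation}

We now sum (\ref{flat}) and (\ref{steep}) over the $(r/h)^d$ cubes $Q$, and use (\ref{Lambda}), (\ref{split}) and (\ref{floor}):
$$\int_R|\tilde s-s|^2g\leq C|R|\left((\log n)^3\frac{\rho}{\ell r}+\frac{r_0^{\al+d}}{h^{d+2}}\right).$$
Finally, $\rho/(\ell r)\leq C\bar r^{\,\al-2}\ell/\bar r=C\bar r^{\,\al-2}(r_0/\bar r)^a$ and $r_0^{\al+d}h^{-d-2}\leq r_0^{\al-2}$.
\end{proof}

On $\Omega$, the kept cubes of side $r$ have total volume at most $V(r)$. By Lemma \ref{local}, they contribute at most $C(\log n)^3\sum_re(r)V(r)$ to the loss.

Now let $x$ lie outside the kept cubes, with $g(x)>0$. Let $R$ be the largest dyadic cube containing $x$, of side $r\leq r_0$, such that $P(R)\geq r^{\al+d}$. It exists because $g$ is continuous. Either $r=r_0$ and $R$ is not heavy, or the parent of $R$ fails the inequality. In both cases $P(R)\leq Cr^{\al+d}$ on $\Omega$, and Lemma \ref{glaeser} gives $|s(x)|^2g(x)\leq Cr^{\al-2}$. The discarded region therefore contributes at most $C\sum_{r\leq r_0}r^{\al-2}V(r)\leq C\sum_re(r)V(r)$.

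It remains to treat the complement of $\Omega$. The last argument, with $1$ in place of $r_0$, shows that
$$\int|s|^2g\leq C\sum_rr^{\al-2}V(r)\leq Cn\sum_re(r)V(r).$$
Moreover, $|\tilde s|\leq r_0^{-a}\log n\leq n^{1/3}\log n$ everywhere. As the complement of $\Omega$ has probability at most $2n^{-2}$, Theorem \ref{th1} follows.\qed

\subsection{Proof of Theorem \ref{th2}}

Let $f\in\cF(\al,\theta,L)$. Since $\si\leq1$, we have $P(\{|x|>u\})\leq C\tau_\theta(u/2)$ for $u\geq2$. For $\lambda\in(0,1]$, take $u=2\lambda^{-\theta/d}$ if $\theta>0$ and $u=2\log(e/\lambda)$ if $\theta=0$. Separating the ball of radius $u$ from its complement gives
\begin{equation}\label{tail}
\int\min(g,\lambda)\leq C\lambda^{1-\theta}\log^d(e/\lambda),\qquad V(r)\leq Cr^{-\al\theta}\log^d(e/r).
\end{equation}
For the second bound we take $\lambda=r^\al$. The cubes that meet the ball have total volume at most $Cu^d$. The other cubes counted in $V(r)$ have total volume at most $r^{-\al}P(\{|x|>u\})$.

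\medskip\noindent\emph{Case $\si\leq r_n$ and $\beta>0$.} We apply Theorem \ref{th1}. The terms with $r<r_0$ sum to at most $Cr_0^\beta(\log n)^d$. There are at most $C\log n$ other terms. Since $r_0\leq\bar r\leq\min(r,r_\si)$, each of them is at most
$$C(\log n)^d\,r_0^\beta\left((\bar r/r_0)^{\beta-a}+1\right)\leq C(\log n)^d\,r_0^\beta\,(r_\si/r_0)^{(\beta-a)_+}.$$
By (\ref{scales}),
\begin{equation}\label{rsigma}
\frac{r_\si}{r_0}=\left(\frac{r_0}{\max(\si,r_0^a)}\right)^{1/(a-1)}.
\end{equation}
The result follows, because $r_n\leq r_0\leq Cr_n\log n$ and $\psi_n(\si)\geq1/n$.

\medskip\noindent\emph{Case $\si>r_n$.} Here $\tilde s$ is given by (\ref{kernel}). Put $T=(\log n)/\si$ and $\lambda=(n\si^d)^{-1}\leq1$. From $\varphi_\si^2+\si^2|\nabla\varphi_\si|^2\leq C\si^{-d}\varphi_\si$ we get, at every point,
$$\E(\hat g-g)^2+\si^2\,\E|\nabla\hat g-\nabla g|^2\leq C\lambda g .$$
Consider a point where $|s|\leq T$. There $|\tilde s-s|\leq2T$. The event $\{\hat g<g/2\}$ has probability at most $C\lambda/g$, and outside it
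$$|\tilde s-s|\leq\frac2g\,\big|\nabla\hat g-\nabla g-s(\hat g-g)\big| .$$
Hence $g\,\E|\tilde s-s|^2\leq CT^2\min(g,\lambda)$. By (\ref{tail}), these points contribute at most $C(\log n)^{d+2}\psi_n(\si)$.

Where $|s|>T$, we have $|\tilde s-s|\leq2|s|$. If $Y=X_1+\si Z$, then $\si s(Y)=-\E[Z\mid Y]$, so Jensen's inequality gives $\E\exp(\si^2|s(Y)|^2/4)\leq2^{d/2}$. These points contribute at most $C\si^{-2}\exp(-(\log n)^2/8)\leq C\psi_n(\si)$.\qed

\subsection{Proof of Theorem \ref{th3}}

All the regimes come from one construction.

\begin{Prop}\label{prop}
Let $0<\ell\leq h\leq r\leq1$, $0<\lambda\leq r^\al$ and $\rho=\lambda\ell^2/r^2$. Assume that
$$\frac1n\leq\rho\leq h^\al,\qquad n\rho\ell h^{d-1}\leq1,$$
and that either $\ell\sqrt{\log n}\leq1$ or $\lambda\leq n^{-1/2}$. For $n$ large, there is a finite family $(f_\omega)$ in $\cF(\al,\theta,L)$ such that, for every $\si\in[0,\ell]$ and every estimator $\hat s$, the average of $\cR_\si(\hat s,f_\omega)$ over $\omega$ is at least $c\lambda^{1-\theta}\ell/r^3$.
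\end{Prop}

\begin{proof}
Fix three infinitely differentiable functions:
\begin{itemize}
\item a density $\phi$ supported in the unit ball;
\item a $1$-periodic function $\zeta$ with $0\leq\zeta(t)\leq t^2$ on $\R$ and $\zeta(t)=t^2$ on $[-1/4,1/4]$;
\item a function $\xi$ supported in $(-1/2,1/2)^d$, with $\int\xi=0$, $|\xi|\leq1/2$ and $\xi=1/2$ on $[-1/8,1/8]^d$.
\end{itemize}
We assume that $\phi\in\cH(\al,L-1)$, which is the condition on $L$. We shall choose first a large constant $K\geq24$, and then a small constant $c_0$. Constants written $C_K$ may depend on $K$.

Let $S=\lambda^{-\theta/d}\geq1$ and let $U$ be a cube of side $4K^3S$. Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $U$ and to $0$ outside the concentric cube $2U$, with derivatives bounded independently of $S$. Place $U$ so that $2U$ is at distance at least $K(1+\ell\sqrt{\log n})$ from the unit ball and lies in the ball of radius $u=C_K(S+\ell\sqrt{\log n})$.

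Consider the cubes of side $K^2h$ contained in $U$ and centred at points of the lattice $K^3r\Z\times(K^2h\Z)^{d-1}$. We call them cells and denote their centres by $x_1,\dots,x_N$. They have disjoint interiors, and $N\geq cS^d/(rh^{d-1})$. Writing $x^{(i)}$ for the coordinates of $x$, set, for $\omega\in\{0,1\}^N$,
$$F_\omega(x)=\chi(x)\left(1+\Big(\frac{K^2r}{\ell}\Big)^2\zeta\Big(\frac{x^{(1)}}{K^3r}\Big)\right)+\sum_{j=1}^N\omega_j\,\xi\Big(\frac{x-x_j}{K^2h}\Big),$$
$$f_\omega=c_0\rho F_\omega+\Big(1-c_0\rho\int F_0\Big)\phi .$$

\medskip\noindent\emph{Membership in the class.} We have $F_\omega\geq F_0/2\geq0$ and $\rho\int F_\omega=\rho\int F_0\leq C_K\lambda^{1-\theta}$. The derivatives of order $k\leq m+1$ of the two parts of $\rho F_\omega$ are bounded by $C_K\lambda r^{-k}$ and $C_K\rho h^{-k}$ respectively. Since $\lambda\leq r^\al$ and $\rho\leq h^\al$, the H\"older norm of $\rho F_\omega$ is at most $C_K$. So $f_\omega\in\cH(\al,L)$ if $c_0$ is small.

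For the tails, it is enough that $\lambda^{1-\theta}\leq C_K\tau_\theta(u)$. If $\theta>0$, our assumptions give $u\leq C_KS$ for $n$ large, and $\tau_\theta(S)=\lambda^{1-\theta}$. If $\theta=0$, then either $u\leq C_K$, or $u\leq C_K\sqrt{\log n}$ and $\lambda\leq n^{-1/2}$. The inequality holds in each case.

\medskip\noindent\emph{Separation of the scores.} Fix $j$ and use the variable $y=(x-x_j)/(K\ell)$. Let $H=1+(y^{(1)})^2+\omega_j/2$ and
$$J_j=\big\{x:\ 1\leq y^{(1)}\leq2,\ |x^{(i)}-x_j^{(i)}|\leq K^2h/16\mbox{ for }i\geq2\big\}.$$
This set lies in the $j$th cell, and $|J_j|\geq c\ell h^{d-1}$. In the variable $y$, we have $F_\omega=H$ within distance $1$ of $J_j$, and $0\leq F_\omega\leq3/2+(y^{(1)})^2$ everywhere. In the same variable, the Gaussian smoothing has standard deviation $\si/(K\ell)\leq1/K$. On $J_j$, the smoothed version of $F_\omega$ and its $y$-gradient thus differ from $H$ and $\nabla_yH$ by at most $C/K$, with $C$ independent of $K$.

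By the position of $U$, the function $\phi*\varphi_\si$ and its gradient are at most $Cn^{-3}$ on $J_j$ if $K$ is large. This is negligible compared with $c_0\rho\geq c_0/n$. So, for $g_\omega=f_\omega*\varphi_\si$, the function $g_\omega/(c_0\rho)$ and its $y$-gradient are uniformly as close as we wish to $H$ and $\nabla_yH$ on $J_j$, once $K$ and then $n$ are large. Now, for $1\leq t\leq2$,
$$\frac{2t}{1+t^2}-\frac{2t}{3/2+t^2}=\frac{t}{(1+t^2)(3/2+t^2)}\geq0.07 .$$
Let $\omega$ and $\omega'$ differ only in coordinate $j$, and let $s_\omega$ and $s_{\omega'}$ be the scores of $g_\omega$ and $g_{\omega'}$. We can fix $K$ so that, on $J_j$, both densities are at least $c_0\rho$ and $|s_\omega-s_{\omega'}|\geq1/(20K\ell)$. For every vector field $v$, this gives
\begin{equation}\label{sep}
\int_{J_j}|v-s_\omega|^2g_\omega+\int_{J_j}|v-s_{\omega'}|^2g_{\omega'}\geq c\,\rho h^{d-1}/\ell .
\end{equation}

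\medskip\noindent\emph{Closeness of the laws.} On the $j$th cell, $F_0=1+(y^{(1)})^2$. Therefore
$$\int\frac{(f_\omega-f_{\omega'})^2}{f_\omega}\leq c_0\rho\int_{\mathrm{cell}}\frac{dx}{1+(y^{(1)})^2}\leq C_Kc_0\,\rho\ell h^{d-1}\leq\frac{C_Kc_0}{n}.$$
For $c_0$ small, the laws of the two $n$-samples have Kullback--Leibler divergence at most $1/2$, hence total variation distance at most $1/2$.

We conclude by Assouad's argument. The expected losses of $\hat s$ on $J_j$ under $\omega$ and $\omega'$ sum to at least half the right-hand side of (\ref{sep}). Averaging over $\omega$ and summing over the disjoint sets $J_j$ gives the lower bound
$$cN\rho h^{d-1}/\ell\geq cS^d\rho/(r\ell)=c\lambda^{1-\theta}\ell/r^3 .\qedhere$$
\end{proof}

If $\si>r_n$, apply Proposition \ref{prop} with $\ell=h=r=\si$ and $\lambda=\rho=(n\si^d)^{-1}\leq\si^\al$. When $\si\sqrt{\log n}>1$, we do have $\lambda\leq n^{-1/2}$ for $n$ large. The resulting bound is $c\psi_n(\si)$.

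If $\si\leq r_n$, apply it with $\ell=h=r=r_n$ and $\lambda=\rho=r_n^\al$. The bound is $cr_n^\beta$. This settles the cases $\beta\leq0$ and $0<\beta\leq a$.

Finally, let $\si\leq r_n$ and $\beta>a$. Define $\ell_r$, $h_r$ and $r_\si$ as in (\ref{scales}), with $r_n$ in place of $r_0$. Take $r=r_\si$, $\ell=\ell_r\geq\si$, $h=h_r$ and $\lambda=r^\al$. By (\ref{balance}), $\rho=h^\al\geq1/n$, $n\rho\ell h^{d-1}=1$ and $\ell\leq r_n$, so the proposition applies. It gives
$$c\,r^\beta(r_n/r)^a=c\,r_n^\beta(r_\si/r_n)^{\beta-a},$$
which equals $c\psi_n(\si)$ by (\ref{rsigma}).\qed

\subsection{Proof of Corollary \ref{cor}}

We have $\beta+2\leq\al<3a$, so $\nu<2$. The integrals of $\psi_n(\sqrt t)$ over $[0,r_n^2]$ and over $[r_n^2,1]$ are then both at most $Cr_n^{\beta+2}$. Since $r_n^{\beta+2}=n^{-\al(1-\theta)/(\al+d)}$, Theorem \ref{th2} gives the upper bound.

For the lower bound, take the family of Proposition \ref{prop} with $\ell=h=r=r_n$ and $\lambda=r_n^\al$. It does not depend on $\si$, and its average risk is at least $cr_n^\beta$ at every time $t\leq r_n^2$. It remains to integrate over $t$.\qed

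\end{document}
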